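\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sn}{sn}
\renewcommand*\d{\mathop{}\!\mathrm{d}}
\newcommand{\pr}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}

\title{Widths of balls by finite-dimensional Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Zhu's theorem that an equatorial $k$-ball realises the $k$-dimensional width of a space form ball. Almgren's min-max theory, on which the known proof depends, is replaced by a Morse index computation for one smooth function of finitely many variables.
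\end{abstract}

\maketitle

\section{Introduction}

Suppose that $M^n$ is a Riemannian ball or sphere, and that $1\leq k<n$. The space $\cZ_k(M)$ of mod 2 $k$-cycles relative to $\pr M$ carries a fundamental class $\alpha\in H^{n-k}(\cZ_k(M);\mathbb{Z}_2)$. A continuous map $\Phi$ from a simplicial complex to $\cZ_k(M)$ is a \textit{sweepout} if $\Phi^*\alpha\neq0$, and the $k$-dimensional \textit{width} of $M$ is
\begin{equation}
\omega^k(M)=\inf_{\Phi^*\alpha\neq0}\ \sup_t\ \area(\Phi(t)).
\end{equation}

Write $B^n_{R;K}$ for a geodesic ball of radius $R$ in the simply connected $n$-manifold of constant curvature $K$. The purpose of this note is to give a simpler proof of the following result of Zhu:

\begin{theorem}[\cite{Zh22}]
\label{thm:main}
For $1\leq k<n$, $K\in\R$ and $R>0$, with $R\leq\frac{\pi}{2\sqrt K}$ when $K>0$, we have $\omega^k(B^n_{R;K})=\area(B^k_{R;K})$.
\end{theorem}

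The upper bound comes from totally geodesic slices. For the lower bound, Zhu follows a strategy of Gromov \cite{Gr10} and Akopyan--Karasev \cite{AK20}. A radial map and a reflection reduce the problem to the sphere, where the following inequality is quoted:

\begin{theorem}[Almgren \cite{Al65}; see \cite{Gr83}]
\label{thm:sphere}
For $1\leq k<n$, the unit sphere satisfies $\omega^k(\Sph^n)\geq\area(\Sph^k)$.
\end{theorem}

Nearly all of the difficulty lies in Theorem \ref{thm:sphere}. It is obtained by realising the width as the mass of a stationary integral varifold, which requires the min-max theory of Almgren and Pitts \cite{Al65,Pi81}, and then applying the monotonicity formula. Zhu's second proof, for $K=0$, uses the free boundary version of the same theory. There is an elementary argument by repeated filling \cite{Gr83,Gu09}, but it loses the sharp constant.

Here we prove Theorem \ref{thm:sphere} directly, without varifolds (Section \ref{sec:gauss}). We take cones over the cycles of a sweepout and weight their areas by a Gaussian, whose centre and covariance are treated as additional variables. By the heat equation, a critical point of Morse index at most $n-k$ corresponds to a Gaussian which is thin in all but $n-k$ directions. Classical Morse theory therefore reduces the problem to thin Gaussians, and for these the sharp constant comes from an orthogonal projection. The only isoperimetric input is the non-sharp inequality which is already used to define $\alpha$.

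We then deduce Theorem \ref{thm:main} (Section \ref{sec:comp}). The radial map and the reflection are those of \cite{Zh22}. We add only a change of variable, which replaces the maximum principle argument of \cite[Lemma 3.3]{Zh22} and treats all curvatures at once.

Localising to thin sets is the idea behind the Gromov--Memarian \textit{waist} inequality \cite{Gr03,Me11}. That theorem also avoids varifolds, by means of a generalised Borsuk--Ulam theorem, but it concerns neighbourhoods of the fibres of a map rather than areas in a family of flat cycles. The closest precedent we know for our argument is due to Klartag \cite{Kl18}, who used Eldan's stochastic localisation \cite{El13} to split a Gaussian into low-rank Gaussians centred on a complex-analytic set. We also borrow three familiar devices: the parametrisation $SS^T$ of semidefinite matrices, as in Burer--Monteiro \cite{BM03}; the use of Sard's theorem to show that a min-max value is constant, as in symplectic topology \cite{Vi92}; and averaging over a centre of projection, from Federer--Fleming \cite{FF60}.

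\section{Preliminaries}

Throughout, $q=n-k$, and all chains and (co)homology groups have coefficients in $\mathbb{Z}_2$. We write $B^d_r$ for the closed ball of radius $r$ about the origin of $\R^d$, and $\beta_k=\area(\Sph^k)$. A cohomology class is \textit{nonzero on} a subset if its restriction to that subset is nonzero.

\subsection{Cycles}

A \textit{chain} in $M$ is a flat chain, taken modulo those supported in $\pr M$, and its area is its mass in the interior of $M$. The space $\cZ_k(M)$ consists of the $k$-cycles of finite area. It has the flat topology, given by the filling norm
\[\cF(Z)=\inf\{\area(H):\pr H=Z\}.\]
Every $Z\in\cZ_k(\Sph^n)$ is a limit of \textit{polyhedral} cycles (finite sums of geodesic simplices) whose areas tend to $\area(Z)$. This is the usual polyhedral approximation in $\R^{n+1}$ \cite{Fl66}, followed by radial projection.

\subsection{Widths}

We recall Almgren's construction of $\alpha$; see \cite{Al62} and \cite[Section 1]{Gu09}. Let $\Phi:X\to\cZ_k(M)$ be continuous, where $X$ is a finite complex. An \textit{$\epsilon$-approximation} of $\Phi$ is a chain map $\Gamma$, of degree $k$, from the simplicial chains of a subdivision of $X$ to the chains of $M$, with two properties: $\cF(\Gamma(v)-\Phi(t))<\epsilon$ whenever $t$ lies in a simplex with vertex $v$, and $\area(\Gamma(\sigma))<\epsilon$ for each simplex $\sigma$ of positive dimension.

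By the Federer--Fleming isoperimetric inequality, applied one simplex at a time, such approximations exist for every $\epsilon>0$, and for $\epsilon\leq\epsilon_0(M)$ they all induce the same map $H_q(X)\to H_n(M,\pr M)=\mathbb{Z}_2$. This map is $\Phi^*\alpha$. We need only two immediate consequences:

\begin{enumerate}
\item[(W1)] The class $\alpha$ vanishes on $\{Z:\cF(Z)<\epsilon_0(M)\}$. (Take $\Gamma=0$.)
\item[(W2)] Suppose that a chain map $\Lambda$, of degree $\dim M'-\dim M$, takes chains of $M$ to chains of $M'$, increases areas by at most a constant factor, and takes $[M]$ to $[M']$. Then $\Lambda$ takes sweepouts to sweepouts. (Approximate $\Lambda\circ\Phi$ by $\Lambda\circ\Gamma$.)
\end{enumerate}

\subsection{Min-max in finite dimensions}

Let $Y$ be a smooth manifold without boundary, and fix a nonzero class $a\in H^q(Y)$. If $E:Y\to\R$ is smooth, proper and bounded below, set
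\[c(E)=\inf\{b: a\text{ is nonzero on }\{E\leq b\}\}.\]
Since singular cycles have compact support, $c(E)$ is finite, and $c(E)<b$ exactly when $a$ is nonzero on $\{E<b\}$. Clearly $|c(E)-c(E')|\leq\sup|E-E'|$. The \textit{index} of a critical point is the number of negative eigenvalues of the Hessian. The next fact is classical.

\begin{lemma}
\label{lem:morse}
The function $E$ has a critical point of index at most $q$ at the level $c=c(E)$.
\end{lemma}

\begin{proof}
If $E$ is a Morse function and $\epsilon$ is small, then up to homotopy $\{E\leq c+\epsilon\}$ is obtained from $\{E\leq c-\epsilon\}$ by attaching a $j$-cell for each critical point of index $j$ at level $c$ \cite[Section 3]{Mi63}. If every such $j$ exceeded $q$, restriction to the smaller set would be injective on $H^q$, contradicting the definition of $c$.

In general, approximate $E$ by Morse functions, uniformly and locally in $C^2$ \cite[Chapter 6]{Hi76}. The resulting critical points subconverge because $E$ is proper, and having index at most $q$ is a closed condition.
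\end{proof}

\section{Widths by Gaussian weights}
\label{sec:gauss}

This section contains the proof of Theorem \ref{thm:sphere}. Put $N=n+1$ and $m=k+1$, so that $N-m=q$. For $x\in\R^N$ and a positive definite symmetric matrix $A$, define
\[G_{x,A}(y)=(\det A)^{-1/2}\exp\big(-\pi\langle A^{-1}(y-x),y-x\rangle\big).\]
Let $\hat Z\subset\R^N$ denote the infinite cone over $Z\in\cZ_k(\Sph^n)$. In polar coordinates we find, for $\theta>0$,
\begin{equation}
\label{eq:cone}
\int_{\hat Z}G_{0,\theta I}=\theta^{-N/2}\area(Z)\int_0^\infty\rho^ke^{-\pi\rho^2/\theta}\d\rho=\theta^{-q/2}\,\frac{\area(Z)}{\beta_k}.
\end{equation}
For $v\in\R^N$, consider the heat operator on functions $u(x,A)$ given by
\[L_vu=D_Au(vv^T)-\frac1{4\pi}D_x^2u(v,v).\]
For each fixed $y$ we have
\begin{equation}
\label{eq:heat}
L_vG_{x,A}(y)=0,
\end{equation}
since both terms equal $\big(\pi\langle A^{-1}v,y-x\rangle^2-\frac12\langle A^{-1}v,v\rangle\big)G_{x,A}(y)$.

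\subsection{Reduction to thin Gaussians}

Given a closed manifold $X$ and $\delta\in(0,1)$, write $A(S)=\delta^2I+SS^T$ for $S\in\R^{N\times N}$, and let
\begin{equation}
\label{eq:Y}
Y=X\times\R^N\times\{S\in\R^{N\times N}:A(S)<I\}.
\end{equation}
We call $A$ \textit{$\delta$-thin} if at least $m$ of its eigenvalues are at most $2\delta^2$.

\begin{proposition}
\label{prop:localise}
Let $u(t,x,A)\geq0$ be smooth on $X\times\R^N\times\{0<A<I\}$, with $L_vu>0$ for all $v\neq0$. Suppose that $E(t,x,S)=u(t,x,A(S))$ is proper on $Y$. If $a\in H^q(Y)$ is nonzero on $\{E<w\}$, then it is nonzero on
\[Y'=\{E<w\}\cap\{A(S)\text{ is $\delta$-thin}\}.\]
\end{proposition}

\begin{proof}
Let $\lambda=\arctan\sigma_{q+1}(A-\delta^2I)$, where $\sigma_{q+1}$ is the elementary symmetric polynomial of degree $q+1$ in the eigenvalues. As a function on $Y$, it is smooth, bounded and nonnegative, and it vanishes exactly where $\rank S\leq q$. Adding a positive multiple of $vv^T$ to $A$ decreases no eigenvalue, so $L_v\lambda\geq0$ wherever $A\geq\delta^2I$.

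For $s\geq0$, consider a critical point $(t,x,S)$ of $E_s=E+s\lambda$. If $v=Sz$ is a nonzero vector in the image of $S$, then the variation $\dot S=\frac12vz^T$ gives $\dot A=vv^T$. Hence $D_A(u+s\lambda)(vv^T)=0$, and
\[D^2_xE_s(v,v)=-4\pi L_v(u+s\lambda)<0.\]
Thus \textit{the index of the critical point is at least $\rank S$}.

It follows that $\lambda=0$ at the critical point of $E_s$ provided by Lemma \ref{lem:morse}. This is a minimum of $\lambda$, so $d\lambda=0$ there too. Therefore $c(E_s)$ is a critical value of $E$ itself. But $c(E_s)$ is continuous in $s$, and by Sard's theorem the critical values of $E$ contain no interval. So $c(E_s)=c(E)<w$ for every $s\geq0$.

In other words, $a$ is nonzero on $\{E+s\lambda<w\}$ for every $s\geq 0$. When $s$ is large, $\sigma_{q+1}(SS^T)\leq\delta^{2(q+1)}$ on this set, so at most $q$ eigenvalues of $SS^T$ exceed $\delta^2$. The set is then contained in $Y'$.
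\end{proof}

\subsection{Cycles in a thin Gaussian}

An $m$-plane through the origin has area $1$ for the weight $e^{-\pi|y|^2}$. This is the source of the threshold $w<1$ in the next lemma, and hence of the sharp constant.

\begin{lemma}
\label{lem:thin}
For each $w\in(0,1)$ there are $r,C>0$, depending only on $w,k,n$, with the following property. Let $Z\in\cZ_k(\Sph^n)$ be polyhedral, let $0<A\leq I$ be $\delta$-thin, and suppose that $\int_{\hat Z}G_{x,A}\leq w$. Then $T=A^{-1/2}(\hat Z-x)$ satisfies
\[\cF(T\cap B^N_r)\leq C\delta\qquad\text{in }\cZ_m(B^N_r).\]
\end{lemma}

\begin{proof}
After a rotation, $A^{1/2}$ is diagonal with entries $a_i\leq1$, where $a_1,\dots,a_m\leq\sqrt2\delta$. Let $\xi=\sum_{|J|=m}\xi_Je_J$ be the unit tangent $m$-vector of $T$, defined up to sign. Let $\xi^\perp$ be the same sum without the term $J=\{1,\dots,m\}$. Changing variables gives
\[w\geq\int_{\hat Z}G_{x,A}=\int_Te^{-\pi|y|^2}\Big(\sum_J\xi_J^2\prod_{i\notin J}a_i^{-2}\Big)^{1/2}.\]
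Each product is at least $1$, and is at least $(2\delta^2)^{-1}$ unless $J=\{1,\dots,m\}$. Hence
\begin{equation}
\label{eq:two}
\int_Te^{-\pi|y|^2}\leq w,\qquad\int_Te^{-\pi|y|^2}|\xi^\perp|\leq\sqrt2\delta.
\end{equation}

Write $y=(y',y'')\in\R^m\times\R^q$. Choose $r\in(0,1)$ so small that $D=B^m_{1/r}$ satisfies
\[\kappa:=\int_De^{-\pi|y'|^2}\d y'-e^{\pi r^2}w>0,\]
and let $Q=D\times B^q_r$, which contains $B^N_r$. By (\ref{eq:two}) we have $\int_{T\cap Q}e^{-\pi|y'|^2}\leq e^{\pi r^2}w$. Projection does not increase area, so the projection of $T\cap Q$ to $\R^m$ misses a set $D_0\subset D$ whose Gaussian measure, and hence Lebesgue measure, is at least $\kappa$.

For $p\in D_0$, we push $T$ out of $Q$ by the maps
\[h_s(y)=(p+s(y'-p),\,y''),\qquad s\geq1.\]
If $h_s(y)\in Q$, then $y\in Q$ by convexity, and $s|y'-p|\leq2/r$. Since $y'\neq p$ on the compact set $T\cap Q$, the cycle $h_s(T)$ misses $Q$ for large $s$. The chain $H_p$ swept out by this homotopy therefore has boundary $T$ in the interior of $Q$.

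The Jacobian of the homotopy is $|(y'-p,0)\wedge(Dh_s)\xi|$. The term $J=\{1,\dots,m\}$ contributes nothing to this wedge product, and $Dh_s$ multiplies each other term by at most $s^{m-1}$. So the Jacobian is at most $|y'-p|s^{m-1}|\xi^\perp|$, and integrating in $s$ gives
\[\cF(T\cap B^N_r)\leq\area(H_p\cap Q)\leq(2/r)^m\int_{T\cap Q}|y'-p|^{1-m}|\xi^\perp|.\]
Finally, average over $p\in D_0$. We have $\int_D|y'-p|^{1-m}\d p\leq2\beta_k/r$ for $y'\in D$, so by (\ref{eq:two})
\[\cF(T\cap B^N_r)\leq\kappa^{-1}\beta_k(2/r)^{m+1}\int_{T\cap Q}|\xi^\perp|\leq C\delta.\qedhere\]
\end{proof}

\subsection{Width of the sphere}

We now combine the two preceding results.

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Suppose that $\Phi:X\to\cZ_k(\Sph^n)$ is a sweepout whose cycles all have area less than $w_0\beta_k$, where $w_0<1$. Passing to a subcomplex, we may assume that $X$ is finite. A finite complex is a retract of a closed smooth manifold, namely the double of a small smooth neighbourhood in Euclidean space. Composing with the retraction, we may assume that $X$ is a closed manifold.

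Fix $w,\theta\in(0,1)$ with $\theta^{-q/2}w_0<w$. Take $r,C$ from Lemma \ref{lem:thin}, and $\epsilon_0=\epsilon_0(B^N_r)$ from (W1). Choose $\delta>0$ with $\delta^2<\theta$ and $C\delta<\epsilon_0/2$, and define $Y$ by (\ref{eq:Y}). For $0<A<I$, set
\[P(x,A)=\eta\big(|x|^2-\log\det(I-A)\big)\geq0,\]
where $\eta>0$ is so small that $\theta^{-q/2}w_0+P(0,\theta I)<w$. For $v\neq0$,
\begin{equation}
\label{eq:penalty}
L_vP=\eta\Big(\langle(I-A)^{-1}v,v\rangle-\frac{|v|^2}{2\pi}\Big)>0.
\end{equation}
Moreover $P$ is proper on $\R^N\times\{\delta^2I\leq A<I\}$. Let $\mathcal{K}$ be the compact subset of this domain where $P\leq w$.

For $Z\in\cZ_k(\Sph^n)$, put
\[Z_{x,A}=\big(A^{-1/2}(\hat Z-x)\big)\cap B^N_r\in\cZ_m(B^N_r).\]
Applying the same operation to fillings shows that $Z\mapsto Z_{x,A}$ is Lipschitz for $\cF$, locally uniformly in $(x,A)$. By the homotopy formula, $Z_{x,A}$ is also continuous in $(x,A)$. So $\Psi(t,x,S)=\Phi(t)_{x,A(S)}$ is continuous on $Y$, and we set $a=\Psi^*\alpha\in H^q(Y)$.

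By polyhedral approximation and compactness, there are a finite smooth partition of unity $\{\chi_i\}$ on $X$ and polyhedral cycles $Z^i$ of area less than $w_0\beta_k$, such that
\begin{equation}
\label{eq:close}
\cF\big(Z^i_{x,A}-\Phi(t)_{x,A}\big)<\epsilon_0/2\quad\text{whenever }\chi_i(t)>0,\ (x,A)\in\mathcal{K}.
\end{equation}
We apply Proposition \ref{prop:localise} to
\[u(t,x,A)=\sum_i\chi_i(t)\int_{\hat Z^i}G_{x,A}+P(x,A).\]
The cones have polynomial area growth, so we may differentiate under the integral. Thus $u$ is smooth, and $L_vu>0$ for $v\neq0$ by (\ref{eq:heat}) and (\ref{eq:penalty}). The associated function $E$ is proper because $u\geq P$.

Consider the copy of $X$ in $Y$ where $x=0$ and $S=\sqrt{\theta-\delta^2}\,I$. There $E<w$ by (\ref{eq:cone}), and $\Psi$ is the family of cones over $\Phi(t)$, which sweeps out $B^N_r$ by (W2). So $a$ is nonzero on $\{E<w\}$, and hence on $Y'$.

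On the other hand, at any point of $Y'$ the matrix $A=A(S)$ is $\delta$-thin, $(x,A)\in\mathcal{K}$, and $\int_{\hat Z^i}G_{x,A}<w$ for some $i$ with $\chi_i(t)>0$. Lemma \ref{lem:thin} and (\ref{eq:close}) then give $\cF(\Psi)<C\delta+\epsilon_0/2<\epsilon_0$. By (W1), $a$ vanishes on $Y'$, which is a contradiction.
\end{proof}

\section{Widths by comparison}
\label{sec:comp}

It remains to pass from the sphere to the balls. Let $K,R$ be as in Theorem \ref{thm:main}. The metric of $B^n_{R;K}$ is $\d r^2+\sn_K(r)^2g_{\Sph^{n-1}}$, where $\sn_K''+K\sn_K=0$, $\sn_K(0)=0$ and $\sn_K'(0)=1$. The restriction on $R$ ensures that $\sn_K'=\sqrt{1-K\sn_K^2}$ on $[0,R]$.

\subsection{The radial map}

Let $\Sph^n_+$ denote the unit hemisphere.

\begin{lemma}
\label{lem:radial}
If $\area(B^k_{R;K})=\beta_k/2$, then there is a $C^1$ diffeomorphism $\phi:B^n_{R;K}\to\Sph^n_+$ which does not increase $k$-areas.
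\end{lemma}

\begin{proof}
First note that $K\leq1$, since $\area(B^k_{R;K})\leq K^{-k/2}\beta_k/2$ when $K>0$. By hypothesis, the equation
\[\int_0^{f(r)}\sin^{k-1}(s)\d s=\int_0^r\sn_K^{k-1}(s)\d s\]
defines an increasing bijection $f:[0,R]\to[0,\pi/2]$. Let $\phi$ be the radial map $r\mapsto f(r)$. It stretches tangential directions by $\mu=\sin f(r)/\sn_K(r)$, and the radial direction by $f'=\mu^{1-k}$. Both factors are positive and tend to $1$ as $r\to0$, so $\phi$ is a $C^1$ diffeomorphism.

Substituting $\rho=\sin s$ on the left and $\rho=\sn_K(s)$ on the right gives
\[\int_0^{\sin f(r)}\frac{\rho^{k-1}\d\rho}{\sqrt{1-\rho^2}}=\int_0^{\sn_K(r)}\frac{\rho^{k-1}\d\rho}{\sqrt{1-K\rho^2}}.\]
As $K\leq1$, the left integrand is at least the right one. Hence $\sin f(r)\leq\sn_K(r)$, that is, $\mu\leq1$. Any product of $k$ singular values of $D\phi$ is now either $\mu^k\leq1$ or $f'\mu^{k-1}=1$.
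\end{proof}

\subsection{Widths of space form balls}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For the lower bound, rescale so that $\area(B^k_{R;K})=\beta_k/2$. Let $\phi$ be as in Lemma \ref{lem:radial}, and let $\bar\phi$ be $\phi$ followed by reflection across $\pr\Sph^n_+$. These maps agree on the boundary, so mod 2 the sum $\phi_\#+\bar\phi_\#$ annihilates chains supported there. It therefore defines a chain map from $B^n_{R;K}$ to $\Sph^n$, which takes sweepouts to sweepouts by (W2) and at most doubles $k$-areas. Theorem \ref{thm:sphere} gives
\[\omega^k(B^n_{R;K})\geq\tfrac12\omega^k(\Sph^n)\geq\tfrac12\beta_k=\area(B^k_{R;K}).\]

For the upper bound, suppose first that $B^n_{R;K}$ is not a hemisphere. The projective (Klein or gnomonic) model identifies it with a Euclidean ball, which is swept out by parallel affine $k$-planes. Each slice is a totally geodesic $k$-ball of radius at most $R$, so $\omega^k(B^n_{R;K})\leq\area(B^k_{R;K})$. The hemisphere follows from (W2) by letting $R\uparrow\frac{\pi}{2\sqrt K}$, since the radial dilations of $B^n_{R;K}$ onto the hemisphere have Lipschitz constants tending to $1$.
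\end{proof}

\begin{thebibliography}{BM03}

\bibitem[AK20]{AK20}
A.~Akopyan and R.~Karasev, \emph{Waist of balls in hyperbolic and spherical spaces}, Int. Math. Res. Not. (2020), 669--697.

\bibitem[Al62]{Al62}
F.~J. Almgren, Jr., \emph{The homotopy groups of the integral cycle groups}, Topology \textbf{1} (1962), 257--299.

\bibitem[Al65]{Al65}
F.~J. Almgren, Jr., \emph{The theory of varifolds}, mimeographed notes, Princeton, 1965.

\bibitem[BM03]{BM03}
S.~Burer and R.~D.~C. Monteiro, \emph{A nonlinear programming algorithm for solving semidefinite programs via low-rank factorization}, Math. Program. \textbf{95} (2003), 329--357.

\bibitem[El13]{El13}
R.~Eldan, \emph{Thin shell implies spectral gap up to polylog via a stochastic localization scheme}, Geom. Funct. Anal. \textbf{23} (2013), 532--569.

\bibitem[FF60]{FF60}
H.~Federer and W.~H. Fleming, \emph{Normal and integral currents}, Ann. of Math. \textbf{72} (1960), 458--520.

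\bibitem[Fl66]{Fl66}
W.~H. Fleming, \emph{Flat chains over a finite coefficient group}, Trans. Amer. Math. Soc. \textbf{121} (1966), 160--186.

\bibitem[Gr83]{Gr83}
M.~Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. \textbf{18} (1983), 1--147.

\bibitem[Gr03]{Gr03}
M.~Gromov, \emph{Isoperimetry of waists and concentration of maps}, Geom. Funct. Anal. \textbf{13} (2003), 178--215.

\bibitem[Gr10]{Gr10}
M.~Gromov, \emph{Singularities, expanders and topology of maps. Part 2}, Geom. Funct. Anal. \textbf{20} (2010), 416--526.

\bibitem[Gu09]{Gu09}
L.~Guth, \emph{Minimax problems related to cup powers and Steenrod squares}, Geom. Funct. Anal. \textbf{18} (2009), 1917--1987.

\bibitem[Hi76]{Hi76}
M.~W. Hirsch, \emph{Differential topology}, Springer, 1976.

\bibitem[Kl18]{Kl18}
B.~Klartag, \emph{Eldan's stochastic localization and tubular neighborhoods of complex-analytic sets}, J. Geom. Anal. \textbf{28} (2018), 2008--2027.

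\bibitem[Me11]{Me11}
Y.~Memarian, \emph{On Gromov's waist of the sphere theorem}, J. Topol. Anal. \textbf{3} (2011), 7--36.

\bibitem[Mi63]{Mi63}
J.~Milnor, \emph{Morse theory}, Princeton University Press, 1963.

\bibitem[Pi81]{Pi81}
J.~T. Pitts, \emph{Existence and regularity of minimal surfaces on Riemannian manifolds}, Princeton University Press, 1981.

\bibitem[Vi92]{Vi92}
C.~Viterbo, \emph{Symplectic topology as the geometry of generating functions}, Math. Ann. \textbf{292} (1992), 685--710.

\bibitem[Zh22]{Zh22}
J.~J. Zhu, \emph{Widths of balls and free boundary minimal submanifolds}, arXiv:2203.10031.

\end{thebibliography}

\end{document}
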